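# Integrable coupled Schrödinger equations with cubic-quintic nonlinearity: A complete criterion and solitons with four-wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the integrability of $N$ coupled nonlinear Schrödinger equations with equal dispersions, arbitrary coherent couplings and at most one derivative in the cubic terms. A higher symmetry exists exactly when the cubic couplings obey four quadratic identities and the nonlinearity takes one explicit cubic-quintic form. Every such system has a Lax pair and commuting flows of all orders. For two modes with the Manakov Kerr term the identities are solved completely and give four families. One is the model of Radhakrishnan, Kundu and Lakshmanan. Another has four-wave mixing terms which no change of basis removes, and we describe a class of its soliton collisions. The vector chiral-soliton model is shown to admit no integrable completion within this class.

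## I. INTRODUCTION

Short, intense pulses in a multimode waveguide are affected by self-steepening and quintic refraction as well as by the Kerr effect. Their collisions can be followed exactly only for special values of the couplings, so it is useful to know all of these values. Radhakrishnan, Kundu and Lakshmanan (RKL) [1] found a two-mode integrable cubic-quintic system with four free parameters. It is related to the Manakov model [2] by a phase transformation of the type introduced in [3], and it is a companion of the hybrid systems of [4]. Its solutions have been studied extensively, most recently for long times [5]. These studies do not say which other couplings are integrable.

The classification results known to us restrict either the number of fields or the form of the coupling. The one-mode problem was solved by Mikhailov, Shabat and Yamilov [6]. Svinolupov [7] related integrable cubic systems without derivatives to Jordan pairs, and Jordan structures also govern the cubic Kaup-Newell systems [8]. Masaki [9] recently classified two-mode cubic systems without derivatives that have a fourth conserved quantity. With both derivative and quintic terms, lists exist for matrix systems [10] and for rotationally invariant vector systems [11]. They assume scaling homogeneity and a symmetry of prescribed order. Tsuchida and Wadati [12] integrated the matrix list by non-abelian gauge transformations. Multicomponent examples have also been built from decompositions of graded Lie algebras and from $R$-operators [13].

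In this paper we give a necessary and sufficient condition with no assumption on the number of modes, the internal symmetry, homogeneity, a Hamiltonian structure or the order of the higher symmetry. To our knowledge the criterion, the general model (5), the completeness of the two-mode list and its fourth family are new. The proof uses the resonant amplitudes of Zakharov and Schulman [14], and the symbolic method with the Jacobi identity as developed by Sanders and Wang [15]. The observation that an amplitude without poles is a constant, which a contact term can cancel, is familiar from relativistic field theory [16].

Section II states the result and Sec. III gives the Lax pair. Section IV proves the criterion. Section V lists the integrable extensions of the Manakov model and derives their conserved quantities. Solitons are treated in Sec. VI and the chiral model in Sec. VII. Section VIII concludes.

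## II. BASIC EVOLUTION EQUATIONS

Consider an envelope $q(z,t)\in\mathbb C^N$ obeying

$$iq_z+q_{tt}+F(q,q^*,q_t,q_t^*)=0. \tag{1}$$

Here $F$ is a power series, possibly formal, with constant complex coefficients. It starts at degree three and is covariant under $q\to e^{i\theta}q$. We assume that each cubic term contains at most one derivative. The higher terms are unrestricted.

With $s=iz$, $u=q$ and $v=q^\dagger$, Eq. (1) becomes a special case of

$$u_s=u_{tt}+F,\qquad v_s=-v_{tt}+\tilde F . \tag{2}$$

We let $u$ and $v$ lie in arbitrary finite-dimensional complex spaces $V$ and $W$. The series $F,\tilde F$ are of the type just described, covariant under $(u,v)\to(cu,v/c)$, and otherwise unrelated.

A *symmetry* is a flow with the same covariance which commutes with (2). Its right side may be a formal series of homogeneous differential polynomials with constant coefficients. We call it a *higher symmetry* if its linear part has order $n\ge3$ and an invertible leading coefficient. Invertibility excludes flows that involve only a subsystem.

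Write $xw$ for $x\otimes w\in\mathcal M=V\otimes W$, and put $m=uv$. The Lie algebra $\mathfrak g=\mathfrak{gl}(V)\oplus\mathfrak{gl}(W)$ acts on $V$ and $W$, and on $\mathcal M$ by the Leibniz rule. We use the following terms.

- A *coupling* is a linear map $C:\mathcal M\to\mathfrak g$.
- It is *symmetric* if $C(x_1w)x_2=C(x_2w)x_1$ and $C(xw_1)w_2=C(xw_2)w_1$.
- An element $X\in\mathfrak g$ is a *derivation* of $C$ if $[X,C(a)]=C(Xa)$ for all $a\in\mathcal M$.
- A symmetric $C$ is a *Jordan pair* [17] if every $C(a)$ is a derivation of $C$.

The cubic terms of (2) can be written in exactly one way as

$$\begin{aligned}F_3&=A(m)u+(J(m)u)_t+2R(m)u_t+2R(uv_t)u,\\ \tilde F_3&=A(m)v-(J(m)v)_t-2R(m)v_t-2R(u_tv)v,\end{aligned}\tag{3}$$

with $A,J$ symmetric and $R$ arbitrary. Indeed, in $F_3$ the terms without derivatives give $A$, those with $u_t$ give $J+R$, and those with $v_t$ then give $J$. The same holds for $\tilde F_3$. Thus $A$ is the Kerr coupling and $J$ the self-steepening coupling.

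The integrability conditions are, for all $a,b\in\mathcal M$,

$$S_\lambda=A+\lambda J\ \text{ is a Jordan pair for every }\lambda,\tag{4a}$$
$$R(a)\ \text{ is a derivation of }A\text{ and of }J,\tag{4b}$$
$$[R(a),R(b)]=R\big(R(a)b-R(b)a+J(a)b\big),\tag{4c}$$
$$R(A(a)a)=A(J(a)a).\tag{4d}$$

Equation (4c) is an operator Yang-Baxter, or Rota-Baxter, equation [18]. The model is

$$\begin{aligned}u_s&=\mathcal D\big(\mathcal Du+J(m)u\big)+A(m)u-R(\phi)u,\\ v_s&=-\mathcal D\big(\mathcal Dv+J(m)v\big)+A(m)v-R(\phi)v,\end{aligned}\tag{5}$$

where

$$\mathcal D=\partial_t+R(m),\qquad \phi=(\mathcal Du)v-u\,\mathcal Dv+\tfrac32\,(J(m)u)v. \tag{6}$$

Its cubic part is (3). Its only other nonlinear terms are quintic and free of derivatives.

**Criterion.** *The following statements about (2) are equivalent.*

1. *It has a higher symmetry.*
2. *Conditions (4) hold and the system is exactly (5).*
3. *It has pairwise commuting polynomial symmetries with linear parts $\Lambda_n=(\partial_t^nu,\,-(-\partial_t)^nv)$ for all $n\ge3$.*

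*In that case it has the Lax pair (8).*

In particular, the cubic terms admit at most one integrable completion. Quintic self-steepening, or any term of degree seven or more, always excludes higher symmetries.

## III. INTEGRABILITY OF THE MODEL: LAX PAIR

Assume (4). By (4a), $J$ is a Jordan pair and $S_\lambda(S_\lambda(a)a)=0$. Expanding this in $\lambda$, and putting $a=b$ in (4c), gives

$$J(J(a)a)=0,\qquad J(A(a)a)=-A(J(a)a),\qquad R(J(a)a)=0. \tag{7}$$

We use the Tits-Kantor-Koecher Lie algebra $V\oplus\mathrm{Der}(S_\lambda)\oplus W$. Derivations act on $V$ and $W$ in the given way, $[V,V]=[W,W]=0$, and $[x,w]=-S_\lambda(xw)$. The Jacobi identity expresses the symmetry of $S_\lambda$ and the definition of a derivation. Let $h$ be the derivation equal to $1$ on $V$ and $-1$ on $W$. The Lax pair is

$$\begin{aligned}L&=\lambda h+u+v-R(m),\\ M&=\lambda^2h+\lambda(u+v)+P+Q+S_\lambda(m)-R(\phi),\end{aligned}\tag{8}$$

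with $P=\mathcal Du+J(m)u$ and $Q=-\mathcal Dv-J(m)v$. The adjoint representation is faithful and turns $L,M$ into matrices.

In the $V$ and $W$ components of $L_s-M_t+[L,M]=0$ the powers of $\lambda$ cancel, and what remains is (5). For the third component we use three relations:

- $\mathcal D S_\lambda(m)=S_\lambda(\mathcal Dm)$, by (4b);
- $[u,Q]+[v,P]=S_\lambda(\mathcal Dm+J(m)m)$;
- $S_\lambda(J(m)m)=A(J(m)m)$, by (7).

That component then becomes

$$R(m_s-\phi_t)-[R(m),R(\phi)]=A(J(m)m). \tag{9}$$

We must show that (9) follows from (5).

Let $\equiv$ denote equality modulo the span of all $J(a)a$. This span contains every $J(a)b+J(b)a$, is stable under derivations of $J$, and is annihilated by $R$. We claim that

$$m_s\equiv\mathcal D\phi+J(m)\phi+A(m)m-R(\phi)m. \tag{10}$$

Applying $R$ to (10) and using (4c) and (4d) gives (9).

To prove (10), abbreviate $J(m)$ to $J$ and put $\phi_0=(\mathcal Du)v-u\mathcal Dv$ and $m_2=(Ju)v$. Then $u(Jv)\equiv-m_2$, and

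$$(\mathcal DP)v+u\mathcal DQ\equiv\mathcal D(\phi_0+2m_2)+J\phi_0-(J\mathcal Du)v+u(J\mathcal Dv).$$

With $b=u\mathcal Dv$, the symmetry of $J$ gives

$$\mathcal Dm_2=2(J\mathcal Du)v+(J(b)u)v+(Ju)\mathcal Dv,$$
$$0\equiv J(m)b+J(b)m=(Ju)\mathcal Dv+(J(b)u)v+2u(J\mathcal Dv).$$

Hence $(J\mathcal Du)v-u(J\mathcal Dv)\equiv\frac12\mathcal Dm_2$, and so $(\mathcal DP)v+u\mathcal DQ\equiv\mathcal D\phi+J\phi_0$.

It remains to show that $Jm_2\equiv0$. By symmetry $J(m_2)u=J^2u$. By (7), $J(m_2)v=-J(u(Jv))v=-J^2v$. The relations $J(J m)\equiv0$, where the outer $J$ is the operator $J(m)$, and $Jm_2+J(m_2)m\equiv0$ therefore read

$$(J^2u)v+2(Ju)(Jv)+u(J^2v)\equiv0,$$
$$2(J^2u)v+(Ju)(Jv)-u(J^2v)\equiv0.$$

Their sum is $3Jm_2\equiv0$. This proves (10), so the zero-curvature condition is equivalent to (5).

## IV. COMPLETENESS OF THE MODEL: RESONANCES AND COMMUTING FLOWS

### A. Symbols

Let $X$ be a covariant vector field of degree $2d-1$. Its symbol is the multilinear term obtained by inserting waves $x_ie^{k_it}$ for $u$ and $w_je^{-p_jt}$ for $v$. The $V$ component has inputs $k_1,\dots,k_d$ and $p_1,\dots,p_{d-1}$, and we write its output as $e^{p_dt}$. The $W$ component has inputs $k_1,\dots,k_{d-1}$ and $p_1,\dots,p_d$, with output $e^{-k_dt}$.

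Write $X\circ Y$ for the derivative of $X$ in the direction $Y$, and $[X,Y]=X\circ Y-Y\circ X$. In both components

$$[X,\Lambda_n]=\omega_nX,\qquad \omega_n=\sum_{i=1}^d(k_i^n-p_i^n). \tag{11}$$

Symbols are tensor-valued polynomials on the hyperplane $\omega_1=0$. We need three facts.

(a) The polynomials $\omega_1,\dots,\omega_d$ form a regular sequence. Indeed, together with $p_1,\dots,p_d$ they are $2d$ forms whose only common zero is the origin.

(b) On the hyperplane, $\omega_2$ has rank $2d-2$. For $d=2$ it equals $-2(k_1-p_1)(k_2-p_1)$ and divides every $\omega_n$. For $d\ge3$ it is irreducible. The resonant cone $\mathcal Q_d=\{\omega_1=\omega_2=0\}$ is then normal, being a hypersurface whose singular set has codimension at least three.

(c) For $d,n\ge3$, $\omega_n$ does not vanish identically on $\mathcal Q_d$. To see this, let $\zeta=e^{2\pi i/3}$ and take $k_j=c+\zeta^j$, $p_j=c$ for $j\le3$, with the other variables zero. Then $\omega_n=3\binom n3c^{n-3}+\cdots$.

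Let $K=\Lambda_2+K_3+K_5+\cdots$ be the right side of (2). The two components of $K_3$ have symbols

$$\begin{aligned}&2S_{k_1+k_2-p}(x_2w)x_1+2(k_1-p)R(x_2w)x_1+2(k_2-p)R(x_1w)x_2,\\ &2S_{p_1+p_2-k}(xw_2)w_1+2(p_1-k)R(xw_2)w_1+2(p_2-k)R(xw_1)w_2.\end{aligned}\tag{12}$$

### B. A higher symmetry annihilates the resonant amplitudes

The bracket extends to rational symbols. Fix $d\ge3$. Remove the terms of degrees $3,\dots,2d-3$ from $K$ successively, each time applying $\exp(-\mathrm{ad}\,Y)$ with $Y$ the lowest nonlinear term divided by $\omega_2$. The result is $\Lambda_2+T_d+\cdots$, where $T_d-K_{2d-1}$ depends only on lower terms of $K$. All denominators are products of forms $\omega_2$ belonging to fewer waves. These have rank below $2d-2$, so none vanishes identically on $\mathcal Q_d$.

Let $H=H_1+H_3+\cdots$ be polynomial in each degree and commute with $K$ below degree $2d-1$. Its transform $H'$ has no terms of degrees $3,\dots,2d-3$, since the lowest of them would be annihilated by $\omega_2$. The transformation does not change the lowest term of a bracket. Hence $[K,H]_{2d-1}=[T_d,H_1]-\omega_2H'_{2d-1}$, and so

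$$[K,H]_{2d-1}=[T_d,H_1]\quad\text{on }\mathcal Q_d. \tag{13}$$

Now let $H$ be a higher symmetry of order $n$. The map $X\mapsto[X,H_1]$ is multiplication by a matrix polynomial. Its part of degree $n$ is triangularizable, with diagonal entries $\sum c_ik_i^n-\sum c_j'p_j^n$, where all $c_i,c'_j$ are nonzero.

Suppose such an entry vanished on $\mathcal Q_d$. Restricting it to the planes on which $p$ is a permutation of $k$ would make all its coefficients equal, contradicting (c). The map is therefore invertible at generic points of $\mathcal Q_d$. By (13), *a higher symmetry forces $T_d=0$ on $\mathcal Q_d$ for every $d\ge3$.*

For $d=3$ we have $T_3=K_5+\frac12[K_3,Y]$ with $Y=K_3/\omega_2$. In each composition, the values of $\omega_2$ at the inner and outer vertices add up to the total $\omega_2$. Thus

$$T_3=K_5+K_3\circ Y\quad\text{on }\mathcal Q_3. \tag{14}$$

### C. The poles give conditions (4)

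The denominators of $K_3\circ Y$ are products of differences $k_i-p_j$. On $\mathcal Q_3$ these vanish only on the six permutation planes. By the symmetry of symbols it suffices to examine the plane $p=k$.

Near a generic point $(k_1,k_2,k_3)=(l_1,l_2,k)$ of this plane, the cone is smooth and is parametrized by

$$p_i=k_i+\varepsilon\delta_i+O(\varepsilon^2),\qquad \delta=(l_2-k,\;k-l_1,\;l_1-l_2).$$

Put $a_j=x_jw_j$ for $j=1,2$. By (12), a pair $a_j$ with equal wave numbers $l$ acts on a third wave of wave number $\kappa$, in either $V$ or $W$, as $2(\kappa-l)\,r(\kappa,l)(a_j)$. Here

$$r(\kappa,l)=\frac{S_\kappa}{\kappa-l}+R. \tag{15}$$

A term of $K_3\circ Y$ is singular only when its inner vertex contains both waves of one pair $j$. That vertex has $\omega_2=2\varepsilon\delta_j(\kappa-l_j)+O(\varepsilon^2)$. It therefore contributes $r(\kappa,l_j)(a_j)/(\varepsilon\delta_j)$, acting on one of the three other waves. The outer vertex supplies $-2\delta_1r(k,l_2)$ for $j=1$ and $2\delta_2r(k,l_1)$ for $j=2$.

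The pole is thus simple. Its residue is $2\mathcal C$ applied to the unpaired wave, where

$$\begin{aligned}\mathcal C={}&[r(k,l_1)(a_1),\,r(k,l_2)(a_2)]-r(k,l_2)\big(r(l_2,l_1)(a_1)a_2\big)\\ &+r(k,l_1)\big(r(l_1,l_2)(a_2)a_1\big).\end{aligned}\tag{16}$$

So $K_3\circ Y$ has no poles on $\mathcal Q_3$ exactly when the classical Yang-Baxter equation $\mathcal C=0$ holds.

As a function of $k$, $\mathcal C$ has at most simple poles at $l_1$ and $l_2$ and is finite at infinity. Its residue at $l_2$ vanishes exactly when $S_{l_2}(a)/(l_2-l_1)+R(a)$ is a derivation of $S_{l_2}$. As $l_1$ and $l_2$ are arbitrary, this is (4a) and (4b). The residue at $l_1$ gives the same conditions.

With $B=J+R$, the value of $\mathcal C$ at infinity is

$$\begin{aligned}&[B(a_1),B(a_2)]-B\big(R(a_1)a_2-R(a_2)a_1+J(a_1)a_2\big)\\ &\qquad-\frac{B\big(S_{l_1}(a_1)a_2+S_{l_1}(a_2)a_1\big)}{l_2-l_1}.\end{aligned}\tag{17}$$

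The two lines must vanish separately. Given (4a) and (4b), the first line reduces to (4c). The second says that $B(J(a)a)=B(A(a)a)=0$, which by (7) reduces to (4d). Hence $\mathcal C=0$ is equivalent to (4).

### D. The quintic term

Assume (4). Then $K_3\circ Y$ has no polar divisor on the normal cone $\mathcal Q_3$, so it is the restriction of a polynomial. Its homogeneous parts have degrees $0,-1,-2$, and $A$ occurs only in the last two. It is therefore a constant, which may be computed with $A$ omitted.

We evaluate its $V$ component at $k=(1,\zeta,\zeta^2)$, $p=0$, with all $x_i=u$ and $w_j=v$. This suffices because the constant is a symmetric tensor. Below, $R,J,B$ without arguments are evaluated at $m$. For $\{i,j,l\}=\{1,2,3\}$ we have $k_i+k_j=-k_l$, $k_ik_j=1/k_l$ and $k_l^3=1$. By (12) there are two kinds of terms.

- An inner vertex containing $k_i,k_j$ and one $v$ gives $Y=k_l^2Bu$. The outer vertex then gives $2R((Bu)v)u-2RBu$. There are six such terms.
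- An inner vertex containing $k_l$ and both $v$'s gives $Y=-(J+2R)v/k_l$. The outer vertex then gives $-2R\big(u\,(J+2R)v\big)u$. There are three such terms.

A quintic term $E$ without derivatives has symbol $3!\,2!\,E$ at equal amplitudes. Using $R(u(Jv))=-R((Ju)v)$, we find that it cancels the constant exactly when

$$E=R^2u+RJu-R\big((Ru)v-u(Rv)+\tfrac32(Ju)v\big)u. \tag{18}$$

This is the quintic term of (5).

The $W$ component follows from the substitution $u\leftrightarrow v$, $(s,t)\to(-s,-t)$, $(A,J,R)\to(-A,-J,-R)$, which preserves (4) and (5). Thus *the model (5) has $T_3=0$ on $\mathcal Q_3$.*

### E. The hierarchy

Let $K^{(2)}=K$ be the model (5). For $n\ge3$ we construct symmetries $K^{(n)}=\Lambda_n+\cdots$ degree by degree. The term of degree $2d-1$ will have at most $n+1-d$ derivatives, as is true for $n=2$.

Suppose the terms below degree $2d-1$ have been found for all $n$, and that the truncated fields commute with $K$ below that degree. They then commute with each other below that degree, since by the Jacobi identity the lowest term of a commutator would be annihilated by $\omega_2$.

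Let $\Omega_{nn'}$ be the part of $[K^{(n)},K^{(n')}]$ of degree $2d-1$. It has at most $n+n'+1-d$ derivatives. If $\omega_2$ divides $\Omega_{2n}$, then adding $\Omega_{2n}/\omega_2$ to $K^{(n)}$ completes the step and respects the bound on derivatives.

For $d=2$ divisibility follows from (b). For $d=3$ it follows from (13) and Sec. IV D. For $d\ge4$ the Jacobi identity gives

$$\omega_n\Omega_{23}+\omega_2\Omega_{3n}-\omega_3\Omega_{2n}=0. \tag{19}$$

Taking $n=4$ and using (a), we find that $\Omega_{23}$ lies in the ideal $(\omega_2,\omega_3)$. Its degree in the wave numbers is at most $6-d\le2$, so it is a multiple of $\omega_2$. Then (19), (b) and (c) show that $\omega_2$ divides every $\Omega_{2n}$.

The bound on derivatives makes each $K^{(n)}$ a polynomial of degree at most $2n+1$. Hence statement 2 of the criterion implies statement 3, which plainly implies statement 1.

### F. No other terms are allowed

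Finally, let (2) have a higher symmetry. By Secs. IV B and IV C it obeys (4). Suppose it differs from the model (5) with the same cubic part, and let $X$, of degree $2d-1\ge5$, be the lowest term of the difference.

Both systems have higher symmetries, so both have $T_d=0$ on $\mathcal Q_d$. Therefore $\omega_2$ divides $X$. Since $X$ contains only first derivatives, its symbol has degree at most one in each input wave number. But in terms of the inputs, $\omega_2$ is quadratic in $p_1$ for the $V$ component and in $k_1$ for the $W$ component. Hence $X=0$, a contradiction. This completes the proof of the criterion.

## V. RELATION WITH THE MANAKOV MODEL

### A. Reduction of the conditions

Let the Kerr term of (1) be $2|q|^2q$. Now $V$ consists of columns, $W$ of rows and $\mathcal M$ of matrices. For any matrix $\Gamma$ define a symmetric coupling by

$$J_\Gamma(m)u=2(v\Gamma u)u,\qquad J_\Gamma(m)v=-2(v\Gamma u)v. \tag{20}$$

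Its derivations are the elements of $\mathfrak g$ that preserve the form $v\Gamma u$. It is a Jordan pair, and $J_\Gamma(a)b=a\Gamma b-b\Gamma a$. We have $A=J_I$. The derivations of $A$ form $\mathfrak{gl}_N$, acting by $u\mapsto Xu$ and $v\mapsto-vX$.

We first show that (4a) forces $J=J_\Gamma$. Its term linear in $\lambda$ is $A(a)\cdot J+J(a)\cdot A=0$, where the dot is the action of $\mathfrak g$ on couplings. The matrices $A(a)=a+(\mathrm{tr}\,a)I$ exhaust $\mathfrak{gl}_N$, and $\mathfrak g\cdot A$ consists of couplings $J_\Gamma$. So $J$ is $GL_N$-invariant modulo these couplings.

By complete reducibility, $J=J_\Gamma+J'$ with $J'$ invariant. An invariant symmetric coupling is a multiple of $A$ on each of $V$ and $W$, so by shifting $\Gamma$ we can make $J'$ vanish on $V$. The linear relation now says that $J'(a)$ is a derivation of $A$. Since it vanishes on $V$, it is zero.

Condition (4b) says that $R(a)$ is a matrix commuting with $\Gamma$, and (4d) is automatic. The reduction $v=u^\dagger$ requires $\Gamma=iG$ and $R=i\rho$, where $G$ is Hermitian and $\rho$ preserves Hermiticity. With $m=qq^\dagger$, $g=q^\dagger Gq$ and $\mathcal D=\partial_t+i\rho(m)$, the model becomes

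$$\begin{gathered}iq_z+\mathcal D^2q+2|q|^2q+2i\mathcal D(gq)+\rho(\Phi)q=0,\\ \Phi=-i\big[(\mathcal Dq)q^\dagger-q(\mathcal Dq)^\dagger\big]+3gm.\end{gathered}\tag{21}$$

The remaining conditions are

$$[\rho(a),G]=0,\qquad[\rho(a),\rho(b)]=\rho\big([\rho(a),b]+[a,\rho(b)]+aGb-bGa\big). \tag{22}$$

### B. The case $G=0$ for any number of modes

For $G=0$ the solutions of (22) are exactly

$$\rho(m)=\sum_\alpha(q^\dagger\Xi_\alpha q)\,\Theta_\alpha,\qquad[\Theta_\alpha,\Theta_\beta]=[\Theta_\alpha,\Xi_\beta]=0, \tag{23}$$

with Hermitian $\Theta_\alpha$ and $\Xi_\alpha$.

Substitution shows that these are solutions. Conversely, by (4c) the image $\mathfrak k$ of the Hermitian matrices under $R$ is a subalgebra of $\mathfrak u(N)$, and $\ker R$ is $\mathfrak k$-invariant. The quotient of the Hermitian matrices by $\ker R$ is an orthogonal $\mathfrak k$-module. The inverse $\pi$ of $R$ is a bijective cocycle with values in this module: $\pi[X,Y]=X\pi(Y)-Y\pi(X)$.

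On the orthogonal complement of the invariant vectors the Casimir operator is invertible. The component of $\pi$ there is consequently a coboundary $X\mapsto X\eta$. Its values are orthogonal to $\eta$, so surjectivity forces $\eta=0$ and the complement vanishes. Thus $\mathfrak k$ acts trivially, and $\pi[X,Y]=0$ shows that it is commutative. Choosing a basis $i\Theta_\alpha$ of $\mathfrak k$ gives (23).

### C. The complete list for two modes

*Up to a constant unitary change of basis, the two-mode systems (1) with Kerr term $2|q|^2q$ and a higher symmetry are exactly Eq. (21) with the following data.* Here $\Theta$ is a real diagonal matrix, $\xi$ is a complex row, and all other parameters are real.

| Family | $G$ | $\rho(m)$ |
|---|---|---|
| I | $0$ | $-\mathrm{diag}(\rho_1m_{11}+\rho_2m_{22},\ \tau_1m_{11}+\tau_2m_{22})$ |
| II | diagonal, nonzero | $g\,\Theta$ |
| III | $\gamma I$, $\gamma\neq0$ | $-\gamma m+g\,\Theta$ |
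| IV | $\mathrm{diag}(\mu_1^2,-\mu_2^2)\ne0$ | $\mathrm{Re}(\chi^*\xi q)\,I-\mathrm{diag}(\chi^*\chi,\,0)$, where $\chi=\mu_1q_1+\mu_2q_2$ |

Family I is Eq. (9) of Ref. [1]. Families II and III include the hybrid and vector derivative systems of [4,11,12].

To derive the list, suppose first that the values of $\rho$ commute. In a suitable basis $G=\mathrm{diag}(g_1,g_2)$ and $\rho=\mathrm{diag}(\ell_1,\ell_2)$, with

$$\ell_j(a)=\alpha_ja_{11}+\beta_ja_{22}+2\,\mathrm{Re}(\kappa_ja_{12}).$$

Put $\kappa=\kappa_1-\kappa_2$ and $\eta(a)=\ell_1(a)-\ell_2(a)+g_1a_{11}-g_2a_{22}$. For Hermitian $a,b$, Eq. (22) becomes

$$(\beta_jg_1-\alpha_jg_2)\,\mathrm{Im}(a_{12}b_{12}^*)=\eta(a)\,\mathrm{Im}(\kappa_jb_{12})-\eta(b)\,\mathrm{Im}(\kappa_ja_{12}).$$

This is equivalent to

$$\begin{gathered}(\alpha_1-\alpha_2+g_1)\kappa_j=(\beta_1-\beta_2-g_2)\kappa_j=0,\\ \alpha_jg_2-\beta_jg_1=2\,\mathrm{Re}(\kappa^*\kappa_j),\qquad j=1,2.\end{gathered}\tag{24}$$

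If $\kappa_1=\kappa_2=0$, we obtain I and II. Otherwise $\alpha_1-\alpha_2=-g_1$ and $\beta_1-\beta_2=g_2$. Subtracting the last equations for $j=1$ and $j=2$ then gives $|\kappa|^2=-g_1g_2$.

For $G=0$ this makes $\rho$ scalar, and diagonalizing $\ell_1$ leads to I. For $G\neq0$, order the modes and choose their relative phase so that $g_1=\mu_1^2$, $g_2=-\mu_2^2$ and $\kappa=-\mu_1\mu_2$. Then $\ell_1-\ell_2=-|\chi|^2$. The one remaining equation says that $\ell_2$ vanishes at $q=(\mu_2,-\mu_1)$. This is family IV.

Suppose next that the values of $\rho$ do not commute. Then $G=\gamma I$, and $\gamma\ne0$ by Sec. V B. By (22), the pairs $(i\rho(a),\,i\rho(a)+i\gamma a)$ form a noncommutative four-dimensional subalgebra of $\mathfrak u(2)\oplus\mathfrak u(2)$. It is therefore isomorphic to $\mathfrak{su}(2)\oplus\mathbb R$.

If both projections were nonzero on its $\mathfrak{su}(2)$, that subalgebra would be the graph of a rotation. A vector on the axis of rotation would give $\gamma a=0$ with $a\ne0$, which is impossible. So $-\gamma-\rho$ has rank at most one. The map $\rho\mapsto-\gamma-\rho$ preserves (22), hence $-\gamma-\rho$ belongs to II. This gives III and completes the list.

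For $\mu_1\mu_2\neq0$, family IV is not incoherently coupled in any basis. A two-torus of linear symmetries would have to preserve the Kerr term and $G$, so it would be the diagonal torus. That torus does not preserve $\ell_1-\ell_2=-|\chi|^2$.

### D. Conserved quantities and gauge transformation

For every $N$ and generic $\lambda$, the algebra of Sec. III is $\mathfrak{gl}_{N+1}$ modulo scalars, and

$$L=\begin{pmatrix}0&-v(I+\lambda\Gamma)\\ u&\lambda-R(m)\end{pmatrix}. \tag{25}$$

The associated Riccati equation is $\lambda\psi=\mathcal D\psi-u-\big(v(I+\lambda\Gamma)\psi\big)\psi$. It has a unique formal solution $\psi=\sum_{n\ge1}\psi_n\lambda^{-n}$, given by $\psi_1=-u$ and

$$\psi_{n+1}=\mathcal D\psi_n-\sum_{i+j=n}(v\psi_i)\psi_j-\sum_{i+j=n+1}(v\Gamma\psi_i)\psi_j. \tag{26}$$

This series also solves the Riccati equation of $M$. Indeed, by zero curvature its defect obeys the linearized Riccati equation of $L$, which has no nonzero formal solution. The trace of (9) shows that $\mathrm{tr}\,R(m)$ is conserved, so the scalar ambiguity in (25) does not matter.

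It follows that $c_n=\int(v\psi_n+v\Gamma\psi_{n+1})\,dt$ is conserved for every $n\ge1$. The quadratic part of $c_n$ has symbol $-k^{n-1}(I+k\Gamma)$, so these quantities are linearly independent.

Since the right side of (9) now vanishes, the equations

$$U_t=-i\rho(m)U,\qquad U_z=i\rho(\Phi)U \tag{27}$$

are compatible. Take $U$ unitary and commuting with $G$. Then $\tilde q=U^{-1}q$ solves

$$i\tilde q_z+\tilde q_{tt}+2|\tilde q|^2\tilde q+2i\big[(\tilde q^\dagger G\tilde q)\tilde q\big]_t=0, \tag{28}$$

which for $G=0$ is the Manakov model.

Conversely, given a solution $\tilde q$ of (28), regard (27) as nonlinear equations for $U$, with $m=U\tilde mU^{-1}$ and $\Phi=U\tilde\Phi U^{-1}$. They are compatible by (4c) together with (10) for $R=0$. Their solutions are global because $U$ lies in a compact group. Then $q=U\tilde q$ solves (21).

## VI. EXACT SOLITON SOLUTIONS AND SCATTERING OF SOLITONS

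A symmetric member of family IV has $\mu_1=\mu_2=\sqrt\epsilon$ and $\rho(m)=-\frac12|\chi|^2\,\mathrm{diag}(1,-1)$. Put $\chi=\sqrt\epsilon\,(q_1+q_2)$ and $g=\epsilon(|q_1|^2-|q_2|^2)$. Equation (21) then reads

$$\begin{aligned}iq_{1z}+q_{1tt}+2|q|^2q_1+2i(gq_1)_t-i\chi(\chi^*q_1)_t-\tfrac14|\chi|^4q_1&=0,\\ iq_{2z}+q_{2tt}+2|q|^2q_2+2i(gq_2)_t+i\chi(\chi^*q_2)_t-\tfrac14|\chi|^4q_2&=0.\end{aligned}\tag{29}$$

Let $f$ solve $if_z+f_{tt}+2|f|^2f=0$. Then $\tilde q=(f,f)/\sqrt2$ solves (28). With $U=\mathrm{diag}(e^{i\theta},e^{-i\theta})$, Eq. (27) gives $\theta_t=\epsilon|f|^2\cos^2\theta$. Both equations (27) become linear in $y=\tan\theta$, and we obtain

$$q_{1,2}=\frac f{\sqrt2}\,\frac{1\pm iy}{\sqrt{1+y^2}},\qquad y_t=\epsilon|f|^2,\qquad y_z=i\epsilon(f^*f_t-ff_t^*). \tag{30}$$

Every scalar multisoliton thus yields a solution of (29).

For one soliton, $f=\nu\,\mathrm{sech}\,X\,e^{i\kappa t+i(\nu^2-\kappa^2)z}$ with $X=\nu(t-2\kappa z)$. Then $y=y_-+\epsilon\nu(1+\tanh X)$, with a free constant $y_-$. Across the pulse, the relative phase of the two modes changes by

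$$\Delta=2\big[\arctan(y_-+2\epsilon\nu)-\arctan y_-\big]. \tag{31}$$

The mode $(q_1+q_2)/\sqrt2$ has intensity $|f|^2/(1+y^2)$. It carries the fraction $\Delta/(4\epsilon\nu)$ of the power.

Now let $f$ be a two-soliton with amplitudes $\nu_1,\nu_2$ and distinct velocities. As $z\to\pm\infty$ it separates into two pulses whose amplitudes are unchanged and whose order is reversed [19]. The value $y(t=-\infty)$ is independent of $z$, and $y$ increases by $2\epsilon\nu_j$ across pulse $j$.

The parameter $y_-$ of the pulse that passes from left to right therefore increases by $2\epsilon$ times the amplitude of the other pulse. The parameter of the other pulse decreases correspondingly. In general the collision changes $\Delta$, as well as the profiles and powers in the modes $q_1\pm q_2$, by amounts independent of the velocities. The profiles of $|q_1|$ and $|q_2|$ are restored. This cannot happen in the RKL model, where the phase change across a soliton is fixed by its two modal powers.

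## VII. THE VECTOR CHIRAL MODEL

Reference [1] also introduced a vector form of the chiral-soliton equation of Aglietti et al. [20],

$$iq_z+q_{tt}+2(|q|^2-\rho_0j)q=0,\qquad j=i(q^\dagger q_t-q_t^\dagger q),\qquad\rho_0\ne0. \tag{32}$$

The argument given there for its nonintegrability concerns two particular integrals and leaves open the existence of higher symmetries. The criterion settles this question.

Comparison with (3) gives $G=-2\rho_0I$ and $\rho(a)=\rho_0\big(a+2(\mathrm{tr}\,a)I\big)$. The left side of the second equation in (22) is $\rho_0^2[a,b]$, while its right side is zero. For $N\ge2$, therefore, Eq. (32) has no higher symmetry. It acquires none when terms of degree five or more in $q,q^*,q_t,q_t^*$ are added.

For $N=1$, Eq. (22) holds, and (18) requires the extra term $3\rho_0^2|q|^4q$. This recovers the known integrable completion [21] and shows that it is the only one of the form (1).

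## VIII. CONCLUSION

Within the class (1), the existence of a higher symmetry is equivalent to the finite set of identities (4) together with the explicit form (5). That form always has a Lax pair and a commuting hierarchy. With the Manakov Kerr term it also has infinitely many conserved quantities. For two modes with this Kerr term, the RKL model is the complete answer when the self-steepening coupling $J$ vanishes. Exactly three further families occur when it does not, among them the coherent system (29).

The criterion holds for every $N$ and every Kerr tensor. We have solved its identities explicitly only for the Manakov Kerr term, with $N=2$ or $J=0$. Unequal dispersions, linear couplings and third-order dispersion lie outside the class treated here.
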